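\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Convergence to a single bump in a model of vasculogenesis]
{Large-data convergence to a single bump for a one-dimensional hyperbolic-parabolic model of vasculogenesis}
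\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large-time profile of finite-mass weak solutions to the hyperbolic-parabolic system of vasculogenesis on the line. The data may be arbitrarily large, and shocks and vacuum are allowed. If chemotaxis dominates the pressure at low density, we prove that no mass escapes to infinity and that the whole population gathers into one compactly supported bump at a fixed position. For the pressure laws $\kappa\rho^\gamma/\gamma$ with $\gamma\ge2$ the result is a complete dichotomy: depending only on the parameters, either every solution converges to a translate of the unique stationary bump with its mass, or every solution disperses. The proof rests on a Lyapunov functional for the first moment which accounts for the drag that moving cells feel from their own signal.
\end{abstract}

\maketitle

\section{Introduction}

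We study the system
\begin{equation}\label{HP}
\left\{\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)=0,\\
&\pa_t(\rho u)+\pa_x\big(\rho u^2+P(\rho)\big)=\mu\rho\,\pa_x\phi-\alpha\rho u,\\
&\pa_t\phi=D\pa_x^2\phi+a\rho-b\phi,
\end{aligned}\right.
\end{equation}
for $t>0$ and $x\in\R$. It is the one-dimensional form of the model introduced in \cite{Gamba} (see also \cite{ABP}) for the early formation of blood vessels. Endothelial cells with density $\rho\ge0$ and velocity $u$ climb the gradient of a chemical $\phi$ which they produce. They are slowed down by the substratum, and the pressure $P$ opposes crowding. The constants $\mu,\alpha,D,a,b$ are positive. We always assume
\begin{equation}\label{P}
P\in C^1[0,\infty),\quad P(0)=0,\quad P'>0\text{ on }(0,\infty),\quad P(\infty)=\infty,\quad \int_0^1\frac{P(\varrho)}{\varrho^2}d\varrho<\infty,
\end{equation}
and put $G(\rho)=\rho\int_0^\rho P(\varrho)\varrho^{-2}d\varrho$. The energy and its dissipation rate are
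\[
E=\int_\R\Big(\frac12\rho u^2+G(\rho)-\mu\rho\phi+\frac{\mu}{2a}(D\phi_x^2+b\phi^2)\Big)dx,\qquad
\cD=\int_\R\Big(\alpha\rho u^2+\frac\mu a\phi_t^2\Big)dx .
\]

The known results on the large-time behaviour of this model, in any dimension, are perturbative. Small perturbations of a small constant density $\bar\rho>0$ were treated in \cite{DS}. Liu, Peng and Wang \cite{LPW} proved convergence to diffusion waves in $\R^3$ near any constant state satisfying
\begin{equation}\label{stab}
bP'(\bar\rho)-a\mu\bar\rho>0 .
\end{equation}
Under conditions of the same type, nonlinear diffusion waves on $\R$ were studied in \cite{LPW2}, transition layers on the half line in \cite{HPWZ}, and data of critical regularity in \cite{CHS}. In all these works the pressure is stronger than the attraction, so the cells do not aggregate.

The model was designed for the opposite regime, in which cells gather and leave vacuum behind. There, stationary ``bumps'' surrounded by vacuum were constructed in \cite{BCR,CCWWZ}, and the dynamics has been explored numerically on bounded intervals. In the simulations of \cite{NRT}, the hyperbolic model retains several bumps for data whose bumps merge under the parabolic Keller-Segel model. It is therefore natural to ask what happens to an arbitrary finite population on the line. Can it break into separate aggregates, lose mass to infinity, or drift forever?

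The energy inequality does not answer this question, since the attraction is exponentially weak at large distance and bumps can be moved infinitely far apart at finite cost. The same obstacle is well known for the aggregation-diffusion equation $\pa_t\rho=\Delta\rho^\gamma+\nabla\cdot(\rho\nabla W*\rho)$ with an attractive potential $W$. Its steady states are symmetric \cite{CHVY}, and unique up to translation for a given mass if $\gamma\ge2$ \cite{DYY}. Convergence to them is known for some potentials that grow at infinity \cite{CHVY,Deng}. For bounded potentials, Shu \cite{Shu} proved equilibration on the line when $\gamma>2$ is large enough, the force decays algebraically, the data are even, and the energy is too low for the mass to split in two. He raised the questions of removing the last two hypotheses and of treating the damped Euler equations. For the latter equations under convexity assumptions, see \cite{CCT}.

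System \eqref{HP} presents a further difficulty. Since $\phi$ solves a parabolic equation, cells are attracted to the \emph{past} positions of other cells. Action and reaction are then not equal, the chemotactic force moves the centre of mass, and an isolated aggregate can propel itself by changing shape.

We consider initial data with
\begin{equation}\label{data}
0\le\rho_0\in L^\infty,\quad (1+|x|)\rho_0\in L^1,\quad M:=\int_\R\rho_0\,dx>0,\quad u_0\in L^\infty,\quad\phi_0\in H^1 .
\end{equation}
A \emph{weak solution} is a distributional solution $[\rho,u,\phi]$ of \eqref{HP} with these data such that, for every finite $t_0$,
\[
0\le\rho\in L^\infty(0,t_0;L^1\cap L^\infty),\quad u\in L^\infty(0,t_0;L^\infty),\quad \phi\in C([0,t_0];H^1),\quad\phi_t\in L^2(0,t_0;L^2),
\]
$\rho$ and $\rho u$ are weakly continuous in time with values in $L^2$, and
\begin{equation}\label{EI}
\frac{d}{dt}E+\cD\le0\quad\text{in the sense of distributions on }(0,\infty).
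\end{equation}
No uniform-in-time bound on $\rho$ or $u$ is assumed.

For a density $\sigma$, let $\Phi_\sigma\in H^1$ solve $-D\Phi_\sigma''+b\Phi_\sigma=a\sigma$. A \emph{bump} is an even, continuous, compactly supported function $\sigma\ge0$ which is nonincreasing on $[0,\infty)$ and for which $[\sigma,0,\Phi_\sigma]$ is a stationary solution of \eqref{HP}. We denote by $\cS_M$ the set of bumps of mass $M$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{P} and \eqref{data}, and let $[\rho,u,\phi]$ be any weak solution.

{\rm(i)} Suppose that
\begin{equation}\label{agg}
\limsup_{\varrho\to0}\frac{P(\varrho)}{\varrho^2}<\frac{a\mu}{2b}.
\end{equation}
Then $\sup_{t\ge0}\int|x|\rho\,dx<\infty$, the set $\cS_M$ is not empty, and there is $x_\infty\in\R$ such that, as $t\to\infty$,
\begin{equation}\label{conv}
\int_\R\rho u^2dx+\inf_{\sigma\in\cS_M}\Big(\|\rho(t,\cdot+x_\infty)-\sigma\|_{L^1}+\|\phi(t,\cdot+x_\infty)-\Phi_\sigma\|_{H^1}\Big)\to0 .
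\end{equation}
Moreover, \eqref{conv} holds with one fixed $\sigma\in\cS_M$ in place of the infimum, unless $M$ belongs to an at most countable set determined by $P$ and the parameters.

{\rm(ii)} Suppose that $P(\varrho)\ge\frac{a\mu}{2b}\varrho^2$ for $0\le\varrho\le\frac M2\sqrt{b/D}$. Then, as $t\to\infty$,
\[
\int_\R\big(\rho u^2+G(\rho)\big)dx+\|\phi(t)\|_{H^1}\to0 .
\]
\end{theorem}

For power laws there are no exceptional masses, and weak solutions exist.

\begin{theorem}\label{power}
Let $P(\rho)=\kappa\rho^\gamma/\gamma$ with $\kappa>0$ and $\gamma\ge2$. For all data satisfying \eqref{data} and $\phi_0'\in L^\infty$ there is a global weak solution, and every weak solution behaves as follows.

{\rm(i)} If $\gamma>2$, or if $\gamma=2$ and $b\kappa<a\mu$, then $\cS_M$ has exactly one element $\sigma_M$, and for some $x_\infty\in\R$
\[
\|\rho(t)-\sigma_M(\cdot-x_\infty)\|_{L^1\cap L^\gamma}+\|\sqrt\rho\,u(t)\|_{L^2}+\|\phi(t)-\Phi_{\sigma_M}(\cdot-x_\infty)\|_{H^1}\to0 .
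\]

{\rm(ii)} If $\gamma=2$ and $b\kappa\ge a\mu$, then $\|\rho(t)\|_{L^2}+\|\sqrt\rho\,u(t)\|_{L^2}+\|\phi(t)\|_{H^1}\to0$.
\end{theorem}

\begin{remark}
For $\gamma=2$, condition \eqref{stab} reads $b\kappa>a\mu$. Thus the threshold that governs small perturbations in \cite{LPW} also separates dispersal from complete aggregation for arbitrary data. The theorems require no smallness, symmetry or restriction on the energy. In particular, under \eqref{agg} every pattern with several bumps on the line is transient.
\end{remark}

\begin{remark}
Our argument uses the ordering of the line in an essential way. We do not prove the corresponding statement in two or three dimensions, and we obtain no rate of convergence.
\end{remark}

The idea of the proof is to treat the solution as a chain of particles. A slowly moving aggregate of mass $m$ feels the friction $(\alpha+\beta)m$, where the extra drag $\beta=O(m)$ comes from the chemical that it leaves behind. Consider a chain at positions $\cdots<X_{j-1}<X_j<\cdots$, and let $T_j\ge0$ be the attraction across the gap to the left of $X_j$. Then $(\alpha+\beta_j)m_j\dot X_j=T_{j+1}-T_j$, so for constant weights $c_j$,
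\begin{equation}\label{heur}
\frac d{dt}\sum_jc_jm_jX_j=-\sum_j\Big(\frac{c_j}{\alpha+\beta_j}-\frac{c_{j-1}}{\alpha+\beta_{j-1}}\Big)T_j .
\end{equation}
The right side is nonpositive if $c_j$ grows at a large exponential rate with the mass to the left of $X_j$. This prevents escape to $+\infty$, and escape to $-\infty$ is excluded by reflection.

We prove a version of \eqref{heur} for every weak solution, with errors bounded by the integrable quantity $\cD$. Three facts make this possible. First, under \eqref{agg} \emph{any} density can be cut into clusters of bounded length so that attraction exceeds pressure at each cut. Second, each cluster is nearly symmetric, which controls self-propulsion. Third, the jumps of the weight are proportional to the masses of the adjacent clusters, as in Glimm's interaction potential \cite{Glimm}. This makes the estimates uniform for arbitrarily light clusters. Among the known tools that we use are Lagrangian coordinates for weak solutions \cite{Wagner}, a minimization step of the type introduced in \cite{JKO}, and the velocity field of continuous Steiner symmetrization \cite{Brock}. The last was brought to aggregation problems in \cite{CHVY} and used quantitatively in \cite{Shu}.

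Section \ref{sec2} compares the solution, on each time interval of length two, with a continuous density that is almost stationary. Section \ref{sec3} cuts this density into clusters. The Lyapunov functional is constructed in Section \ref{sec4}, and the theorems are proved in Section \ref{sec5}.

\section{Lagrangian formulation and a comparison profile}\label{sec2}

In this section only \eqref{P} is assumed about the pressure.

\subsection{Preparations}
Measure $x,t,u,\phi$ in the units $\sqrt{D/b}$, $\sqrt{D/(a\mu)}$, $\sqrt{a\mu/b}$, $a/b$, respectively. This replaces $P$ by $bP/(a\mu)$ and $M$ by $M\sqrt{b/D}$, and changes $\alpha$. The system becomes \eqref{HP} with $\mu=1$ and with the third equation
\[
\tau\pa_t\phi=\pa_x^2\phi+\rho-\phi
\]
for some $\tau>0$. The constant $a\mu/(2b)$ in Theorem \ref{main} becomes $1/2$, and $\cD=\int(\alpha\rho u^2+\tau\phi_t^2)dx$. We use this normalization from now on.

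\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the norm of $L^2(0,M)$, and $\la f,g\ra=\int_0^Mfg\,dz$. For a nondecreasing function $Y$ on $(0,M)$, $dY=Y'dz+dY^s$ is the Lebesgue decomposition of its derivative. The positive constants $C$ and $\lambda$ may depend on $P,\alpha,\tau,M$, on $\int_0^\infty\cD\,dt$, and on the parameter $A$ of Section \ref{sec4}. They never depend on time.
\medskip

Let $K(x)=\frac12e^{-|x|}$, so that $\Phi_\sigma=K*\sigma$. The total attraction between the two sides of a point $x$ is
\begin{equation}\label{T}
T_\sigma(x)=\frac12\iint_{y<x<y'}e^{-(y'-y)}\sigma(y)\sigma(y')\,dy\,dy'=\frac12\big(\Phi_\sigma^2-\Phi_\sigma'^2\big)(x),
\end{equation}
and $T_\sigma'=\sigma\Phi_\sigma'$. If $\sigma$ is continuous, then $\{T_\sigma>0\}$ is an open interval outside which $\sigma$ vanishes.

Put $\psi=\phi-\Phi_\rho=-\tau K*\phi_t$. Then
\begin{equation}\label{psi}
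\|\psi\|_{H^2(\R)}\le C\sqrt{\cD},
\end{equation}
and
\begin{equation}\label{E}
E=\frac12\int\rho u^2dx+\frac12\|\psi\|_{H^1}^2+\cE(\rho),\qquad \cE(\rho):=\int\Big(G(\rho)-\frac12\rho\Phi_\rho\Big)dx\ge-\frac{M^2}4 .
\end{equation}
Since $E$ is bounded near $t=0$, \eqref{EI} gives $\int_0^\infty\cD\,dt<\infty$. By convexity and weak continuity, $E$ is lower semicontinuous in time. Hence $E(t)\le E(s)$ for almost every $s$ and all $t>s$.

For integers $k\ge2$ let
\[
J_k=[k-1,k+1],\qquad \chi_k(t)=(1-|t-k|)_+,\qquad\delta_k^2=\int_{J_k}\cD\,dt .
\]
Then $\sum_k\delta_k^2<\infty$. When $k$ is fixed we write $\chi$ and $\delta$ for $\chi_k$ and $\delta_k$.

\subsection{The equations in the mass variable}
Since $u$ is bounded on bounded time intervals, the mass is conserved and $\int|x|\rho\,dx$ is bounded on such intervals. Let $X(t,\cdot):(0,M)\to\R$ be the right-continuous inverse of $\zeta_\rho(t,x)=\int_{-\infty}^x\rho\,dy$. It is strictly increasing and integrable, and it maps the measure $dz$ to $\rho\,dx$. Set
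\[
U=u(t,X),\qquad v=1/\rho(t,X),\qquad p=P(1/v).
\]
The integral $\int_{z_1}^{z_2}v\,dz$ is the measure of the set $\{\rho>0\}\cap(X(z_1),X(z_2))$. Therefore $v\,dz\le dX$. We also have
\[
\Phi_\rho'(X(z))=F[X](z):=\frac12\int_0^M\operatorname{sgn}(z'-z)\,e^{-|X(z)-X(z')|}dz',
\]
and clearly $|F[X]|\le M/2$ and $\|F[X]-F[Y]\|\le M\|X-Y\|$.

Fix $k$. For a function $\varphi$ of $z$, possibly depending on $t$, define
\[
\cL(\varphi)=\int\Big(-\chi'\la U,\varphi\ra+\chi\la\alpha U-F[X]-\psi_x(t,X),\varphi\ra\Big)dt .
\]

\begin{lemma}\label{lag}
We have $\pa_tX=U$. The function $\bar p=\int\chi p\,dt\ge0$ is Lipschitz on $[0,M]$ and vanishes at $0$ and $M$. For every nondecreasing $\varphi\in L^1(0,M)$,
\begin{equation}\label{mom}
\cL(\varphi)=\int_{(0,M)}\bar p\,d\varphi .
\end{equation}
Furthermore,
\begin{equation}\label{vir}
\cL(X)=\int\chi\big(\|U\|^2+\la p,v\ra\big)dt .
\end{equation}
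\end{lemma}

\begin{proof}
On bounded time intervals $\zeta_\rho$ is Lipschitz, with $\pa_x\zeta_\rho=\rho$ and $\pa_t\zeta_\rho=-\rho u$. Hence $\pa_t(\varphi(\zeta_\rho)\rho)+\pa_x(\varphi(\zeta_\rho)\rho u)=0$ for $\varphi\in C_c^1(0,M)$. Testing with $x$ gives $\frac d{dt}\la X,\varphi\ra=\la U,\varphi\ra$.

Next test the momentum equation with $\chi\varphi(\zeta_\rho)$, where $\varphi\in C^1[0,M]$. The two terms containing $\rho^2u^2$ cancel, and we get $\cL(\varphi)=\la\bar p,\varphi'\ra$. For time-independent $\varphi$, the functional $\cL$ is integration against a bounded function of $z$. So $\bar p$ is Lipschitz, vanishes at both ends, and $\cL(\varphi)=-\la\bar p',\varphi\ra$ for $\varphi\in L^1$. If $\varphi\in L^1$ is monotone, then $z(M-z)\varphi(z)\to0$ at both ends, and \eqref{mom} follows by integration by parts.

Finally, \eqref{vir} is the momentum equation tested with $\chi x$. In each case a cut-off at spatial infinity can be removed, because $(1+|x|)\rho$ is integrable.
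\end{proof}

In particular $\|X(t)-X(k)\|\le C\delta$ on $J_k$. Also, $X$ is locally Lipschitz in $t$, uniformly in $z$.

\subsection{The comparison profile}
The density $\rho$ may be very rough, so we replace it by a better one. The function $\varepsilon(v)=vG(1/v)$ is nonnegative, decreasing and convex, with $\varepsilon'(v)=-P(1/v)$.

\begin{lemma}\label{prox}
There are an increasing function $Y=Y_k\in X(k)+L^2(0,M)$ and a function $q\in H_0^1(0,M)$ such that
\begin{equation}\label{EL}
q'=F[X(k)]+X(k)-Y,\qquad q=P(1/Y')\ \text{ a.e.},\qquad q=0\quad dY^s\text{-a.e.}
\end{equation}
The image of $dz$ under $Y$ has a bounded continuous density $\sigma=\sigma_k$. With $\zeta(x)=\int_{-\infty}^x\sigma\,dy$ and $\omega=F[Y]-q'$, we have
\begin{equation}\label{sig}
P(\sigma)=q\circ\zeta,\qquad \big(T_\sigma-P(\sigma)\big)'=\sigma\,\omega\circ\zeta .
\end{equation}
\end{lemma}

\begin{proof}
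Let $f=X(k)+F[X(k)]$, and minimize $\int\varepsilon(Y')dz+\frac12\|Y-f\|^2$ over nondecreasing $Y$. The functional is finite at $X(k)$. By Helly's theorem, a minimizing sequence $Y_n$ has a subsequence converging pointwise to some $Y$. Jensen's inequality and the monotonicity of $\varepsilon$ give
\[
\int_0^M\varepsilon(Y_n')dz\ge\int_0^{M-h}\varepsilon\Big(\frac{Y_n(z+h)-Y_n(z)}h\Big)dz .
\]
Letting $n\to\infty$ and then $h\to0$, we see from Fatou's lemma that $Y$ is a minimizer.

Put $q(z)=\int_0^z(f-Y)$. Adding constants to $Y$ shows that $q(M)=0$. Now perturb $Y$ by $h\,\nu((0,z])$, where $\nu$ is a finite measure. The derivative of the quadratic term at $h=0$ is $\int q\,d\nu$. The choice $d\nu=1_{\{Y'=0\}}dz$ with $h>0$ shows that $Y'>0$ a.e., because $\varepsilon'(0+)=-\infty$. The choice $d\nu=g\,dz$, with $g$ bounded and supported in $\{1/n<Y'<n\}$, gives $q=P(1/Y')$ a.e. The choice $d\nu=g\,dY^s$, with $g$ bounded and compactly supported, gives the last statement in \eqref{EL}.

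Since $q$ is bounded, $Y'$ has a positive lower bound, and so $\sigma$ is bounded. The open set $\{q>0\}$ has full measure, and on it $Y$ is $C^1$ with $1/Y'=P^{-1}(q)$. Therefore $\sigma=P^{-1}(q\circ\zeta)$ a.e., which is a continuous function. Differentiating $q\circ\zeta$ and using $T_\sigma'=\sigma\Phi'_\sigma$ gives \eqref{sig}.
\end{proof}

Note that $(p-q)(Y'-v)\ge0$, because $P$ is increasing.

\begin{lemma}\label{comp}
For all $t\in J_k$,
\begin{equation}\label{close}
\|X(t)-Y\|+\|\omega\|\le C\delta .
\end{equation}
Moreover,
\begin{equation}\label{breg}
\int\bar p\,dY^s+\int\chi\la p-q,Y'-v\ra dt\le C\delta^2,
\end{equation}
and
\begin{equation}\label{Eup}
E(t)\le\cE(\sigma_k)+C\delta_k\qquad\text{for all }t\ge k+1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\|Y-X(k)\|$. Subtract \eqref{vir} from \eqref{mom} with $\varphi=Y$. By \eqref{psi} and the Lipschitz bound for $F$,
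\begin{equation}\label{c1}
\begin{aligned}
\int\bar p\,dY^s+\int\chi\la p,Y'-v\ra dt&=\cL(Y-X)+\int\chi\|U\|^2dt\\
&\le-\int\chi\la F[X(k)],Y-X\ra dt+C\delta(\delta+\ell).
\end{aligned}
\end{equation}
On the other hand, $\int q\,dY=\la q,Y'\ra=\int P(\sigma)dx$ is finite, and $v\,dz\le dX$. Hence \eqref{EL} gives, for $t\in J_k$,
\[
\la q,v-Y'\ra\le\int q\,d(X-Y)=\la q',Y-X\ra\le\la F[X(k)],Y-X\ra-\ell^2+C\delta\ell .
\]
The boundary terms vanish along suitable sequences, since $q\in H_0^1$ and $X-Y\in L^2$. Multiply by $\chi$, integrate, and add \eqref{c1}. We find that $\ell^2$ plus the left side of \eqref{breg} is at most $C\delta(\delta+\ell)$. This proves $\ell\le C\delta$ and \eqref{breg}. Since $\omega=F[Y]-F[X(k)]+Y-X(k)$, \eqref{close} follows.

By convexity, $\varepsilon(v)\le\varepsilon(Y')+p(Y'-v)$. So \eqref{c1} gives
\[
\int\chi\int G(\rho)\,dx\,dt\le\int G(\sigma)\,dx+C\delta .
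\]
Since $K$ is Lipschitz, $|\int\rho\Phi_\rho-\int\sigma\Phi_\sigma|\le C\|X-Y\|$. Together with \eqref{psi} and \eqref{E}, this yields $\int\chi E\,dt\le\cE(\sigma)+C\delta$, and \eqref{Eup} follows.
\end{proof}

\section{Decomposition into clusters}\label{sec3}

In this section and the next we assume \eqref{agg}. We can then fix $\epsilon,\rho_*>0$, $\theta\in(0,1)$ and $\Lambda>1$ such that
\[
\hat P(\varrho):=(1+\epsilon)P\big((1+\epsilon)\varrho\big)\le\frac{\theta\varrho^2}{2\Lambda^2}\qquad\text{for }0\le\varrho\le\rho_* .
\]
For a bounded continuous density $\sigma$ of mass $M$, put
\[
\cG=\{x:\ \sigma(x)\le\rho_*,\ \sigma(x)^2\le2\Lambda^2T_\sigma(x)\}.
\]
On this set attraction dominates pressure:
\begin{equation}\label{good}
P(\sigma)\le\hat P(\sigma)\le\theta T_\sigma\qquad\text{on }\cG .
\end{equation}

\subsection{Choice of the cuts}
The first lemma does not use the equations.

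\begin{lemma}\label{kin}
There is $L=L(M,\Lambda,\rho_*)$ such that, for every such $\sigma$, each interval of length $L$ meets $\cG$ in a set of measure at least $1$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\sigma$ and $T=T_\sigma$. On the interval $O=\{T>0\}$ define $\vartheta=\arcsin(-\Phi'/\Phi)$. By \eqref{T} and $\Phi''=\Phi-\sigma$,
\[
\vartheta'=\frac{\sigma}{\sqrt{2T}}-\frac{\sqrt{2T}}{\Phi}\ge\frac\sigma{\sqrt{2T}}-1 .
\]
If $J$ is an interval of length $L$, it follows that $\int_{J\cap O}\sigma/\sqrt{2T}\,dx\le\pi+L$. Since $\sigma=0$ outside $O$, Chebyshev's inequality gives
\[
|J\setminus\cG|\le\frac{\pi+L}\Lambda+\frac M{\rho_*}.
\]
This is at most $L-1$ for large $L$, because $\Lambda>1$.
\end{proof}

We now apply this to $\sigma=\sigma_k$. The cuts can be chosen so that attraction also dominates the averaged pressure of the actual solution, up to a small error.

\begin{lemma}\label{cuts}
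There are points $x_j\in\cG\cap(jL,(j+1)L)$, $j\in\Z$, such that, with $z_j=\zeta(x_j)$ and $T_j=T_\sigma(x_j)$,
\begin{equation}\label{excess}
\sum_j\big(\bar p(z_j)-\theta T_j\big)_+\le C\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $p>\hat P(1/Y')$, then $p>(1+\epsilon)q$ and $Y'>(1+\epsilon)v$, so that $pY'\le C(p-q)(Y'-v)$. The map $\zeta$ sends Lebesgue measure on $\{0<\zeta<M\}$ to $dY$. Hence, by \eqref{breg},
\[
\int_\R\big(\bar p\circ\zeta-\hat P(\sigma)\big)_+dx\le\int\bar p\,dY^s+\int\chi\int_0^M\big(p-\hat P(1/Y')\big)_+Y'\,dz\,dt\le C\delta^2 .
\]
Choose $x_j$ in $\cG\cap(jL,(j+1)L)$ so that the integrand on the left, evaluated at $x_j$, does not exceed its mean over this set. Then \eqref{excess} follows from Lemma \ref{kin} and \eqref{good}.
\end{proof}

We call the intervals $I_j=(z_j,z_{j+1})$ \emph{clusters}, and write $m_j=|I_j|\ge0$. They cover $(0,M)$ up to a countable set, and
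\begin{equation}\label{loc}
Y(I_j)\subset[x_j,x_{j+1}]\subset\big(jL,(j+2)L\big).
\end{equation}

\subsection{Approximate symmetry of the clusters}
In what follows, $\sup_f$ denotes the supremum over all odd functions $f:\R\to\R$ with Lipschitz constant at most $1$.

\begin{lemma}\label{css}
Let $\sigma$ be a bounded continuous density of mass $M$ such that $(T_\sigma-P(\sigma))'=\sigma g$ with $\int\sigma g^2dx<\infty$. Let $x_\pm\in\cG$ satisfy $0<x_+-x_-\le2L$. Suppose that the restriction of $\sigma$ to $(x_-,x_+)$ has mass $m>0$ and barycentre $y$, and put
\[
d=\sup_f\int_{x_-}^{x_+}f(x-y)\sigma\,dx .
\]
Then
\begin{equation}\label{asym}
md^2\le C\int_{x_-}^{x_+}\sigma g^2dx+Cm\big(T_\sigma(x_-)+T_\sigma(x_+)\big).
\end{equation}
If the right side vanishes, this restriction is a nonincreasing function of $|x-y|$.
\end{lemma}

\begin{proof}
The set $\cA=\{(x,h):x_-<x<x_+,\ 0<h<\sigma(x)\}$ has area $m$. For $(x,h)\in\cA$, let $J$ be the component of $\{\sigma>h\}\cap(x_-,x_+)$ that contains $x$, and let $y+\xi(x,h)$ be its midpoint. Then $|\xi|\le2L$ and $\int_\cA\xi=0$. Put $N^2=\int_\cA\xi^2$. For odd $f$ we have $\int_Jf(x-y-\xi)dx=0$. Therefore
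\begin{equation}\label{dN}
d\le\int_\cA|\xi|\le\sqrt m\,N .
\end{equation}

Let $\sigma_{\rm in}=\sigma1_{(x_-,x_+)}$, $\sigma_{\rm out}=\sigma-\sigma_{\rm in}$ and $T_\pm=T_\sigma(x_\pm)$. Since $G''(\varrho)=P'(\varrho)/\varrho$, on $\{\sigma>0\}$ we have
\begin{equation}\label{bal}
-K'*\sigma_{\rm in}=K'*\sigma_{\rm out}-\pa_xG'(\sigma)-g .
\end{equation}
We multiply by $\xi$ and integrate over $\cA$.

By \eqref{T}, the first term on the right contributes at most $2L(T_-+T_+)$. The last term contributes at most $N(\int\sigma_{\rm in}g^2)^{1/2}$. For the middle term, note that $\xi$ is constant on each $J$, and that $\sigma=h$ at every endpoint of $J$ other than $x_\pm$. By \eqref{good}, its contribution is thus at most
\[
2L\sum_\pm\int_0^{\sigma(x_\pm)}\big(G'(\sigma(x_\pm))-G'(h)\big)dh=2L\sum_\pm P(\sigma(x_\pm))\le2L(T_-+T_+).
\]

To estimate the left side, let $J,J'\subset(x_-,x_+)$ be intervals whose midpoints differ by $\ell=\xi-\xi'\ge0$. The image of Lebesgue measure on $J\times J'$ under $(x,x')\mapsto x-x'$ has a density $H(s-\ell)$ supported in $[-2L,2L]$, where $H$ is even and nonincreasing on $[0,\infty)$. In particular $H(s-\ell)\ge H(s+\ell)$ for $s>0$. As $\frac12e^{-s}\ge\lambda s$ on $[0,2L]$, we obtain
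\begin{align*}
-\int_J\int_{J'}K'(x-x')\,dx'dx&=\frac12\int_0^\infty e^{-s}\big(H(s-\ell)-H(s+\ell)\big)ds\\
&\ge\lambda\int_\R sH(s-\ell)\,ds=\lambda\ell|J||J'| .
\end{align*}
Since $K'$ is odd, the left side of \eqref{bal} contributes
\[
-\frac12\int_\cA\int_\cA(\xi-\xi')K'(x-x')\ge\frac\lambda2\int_\cA\int_\cA(\xi-\xi')^2=\lambda mN^2 .
\]

Hence $\lambda mN^2\le N(\int\sigma_{\rm in}g^2)^{1/2}+4L(T_-+T_+)$. After multiplication by $m$, this bounds $m^2N^2$ by the right side of \eqref{asym}, and \eqref{asym} follows from \eqref{dN}. If that right side vanishes, then $N=0$. Almost every nonempty superlevel set is then a single interval centred at $y$.
\end{proof}

For $m_j>0$, let $y_j$ and $d_j$ be the quantities $y$ and $d$ for $\sigma_k$ on $(x_j,x_{j+1})$. Put $d_j=0$ if $m_j=0$. By \eqref{sig}, \eqref{close} and \eqref{asym},
\begin{equation}\label{asum}
\sum_jm_jd_j^2\le C\delta^2+C\sum_jm_j(T_j+T_{j+1}).
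\end{equation}

\section{A Lyapunov functional for the first moment}\label{sec4}

\subsection{The effective friction}
We first write the force $\psi_x$ as a friction term plus a time derivative and a quadratic error. Let
\[
B(x)=-\tau K'*K'(x)=\frac\tau4(1-|x|)e^{-|x|},\qquad(\cB_X\varphi)(z)=\int_0^MB(X(z)-X(z'))\varphi(z')\,dz' .
\]
The kernel $B$ is even and Lipschitz, and its Fourier transform $\tau\xi^2/(1+\xi^2)^2$ is nonnegative.

Put $\eta=\tau K'*\psi$. Both $\eta$ and $\eta_x=\tau(K*\psi-\psi)$ are continuous, and they are bounded by $C\sqrt\cD$. From $\psi=-\tau K*\phi_t$ and $\pa_t\Phi_\rho=-K'*(\rho u)$ we get $\eta_t=-\psi_x-B*(\rho u)$. Consequently
\begin{equation}\label{drag}
-\psi_x(t,X)=\cB_XU+\pa_t\big(\eta(t,X)\big)-\eta_x(t,X)U .
\end{equation}
We set $\tilde U=U+\eta(t,X)$, so that $\|\tilde U\|\le C\sqrt\cD$.

Fix $A\ge A_0:=2+\tau/(2\alpha)$, and let $c(z)=e^{Az}$. For a nondegenerate interval $I\subset(0,M)$ with endpoints $z_-<z_+$, let $\bar c_I$ and $\bar X_I$ be the means of $c$ and $X$ over $I$. Define
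\begin{gather*}
B_I(z)=\int_IB(X(z)-X(z'))\,dz',\qquad\beta_I=\frac1{|I|}\int_IB_I\,dz,\\
\Omega_I=\frac{\bar c_I}{\alpha+\beta_I},\qquad\Theta_I=\Omega_I(\alpha+B_I)-c .
\end{gather*}
We write $\Omega_I[Y]$ when $X$ is replaced by $Y$.

Since $B$ is positive definite, $0\le\beta_I\le\tau|I|/4$. Thus $1\le1+\beta_I/\alpha\le e^{\tau|I|/(4\alpha)}$. By the convexity of $c$, we have $c(z_-)e^{A|I|/2}\le\bar c_I\le c(z_+)-A|I|/2$. The choice of $A_0$ therefore gives
\begin{equation}\label{mono}
c(z_-)+|I|\le\alpha\Omega_I\le c(z_+)-|I| .
\end{equation}
In particular $|\Theta_I|\le C|I|$ on $I$. The quantities $\bar c_I$, $B_I$ and $\beta_I$ have bounded derivatives with respect to $z_\pm$, and $B$ is Lipschitz. So for intersecting intervals $I$ and $J$,
\begin{equation}\label{lip}
|\Omega_I-\Omega_J|+\|\Theta_I-\Theta_J\|_{L^\infty}\le C|I\triangle J|,\qquad|\Omega_I-\Omega_I[Y]|\le C\|X-Y\| .
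\end{equation}

Following \eqref{heur}, put $w_j=\Omega_{I_j}[Y]$ if $m_j>0$, and $w_j=c(z_j)/\alpha$ otherwise. Let $w=w^k$ be the step function equal to $w_j$ on $I_j$. By \eqref{mono},
\begin{equation}\label{jump}
0<w_j\le C,\qquad\alpha(w_j-w_{j-1})\ge m_{j-1}+m_j .
\end{equation}
The dissipation rate of our functional will be
\[
\cT=\cT_k:=\sum_j(w_j-w_{j-1})T_j=\frac12\iint_{z<z'}\big(w(z')-w(z)\big)e^{-(Y(z')-Y(z))}dz\,dz'\le C .
\]
By \eqref{loc} and \eqref{jump}, $\cT\ge\lambda\sum_{i\ne j}m_i^2m_je^{-L|i-j|}$. Let
\[
n_j=\sum_{i\ne j}m_ie^{-2L|i-j|/3}.
\]
The Cauchy-Schwarz inequality gives $n_j^2\le C\sum_{i\ne j}m_i^2e^{-L|i-j|}$. Together with \eqref{asum} and \eqref{jump}, this yields
\begin{equation}\label{key}
\sum_jm_j(n_j^2+d_j^2)\le C(\cT+\delta^2).
\end{equation}

\begin{lemma}\label{test}
We have
\[
\int\Big(-\chi'\la\tilde U,w\ra+\chi\la U,(\alpha+\cB_X)w\ra\Big)dt\le-(1-\theta)\cT+C\delta\sqrt\cT+C\delta^2 .
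\]
\end{lemma}

\begin{proof}
By \eqref{drag} and the symmetry of $\cB_X$, the left side equals
\[
\cL(w)+\int\chi\la F[X],w\ra dt+\int\chi\la\eta_x(t,X)U,w\ra dt .
\]
The last integral is at most $C\delta^2$. By \eqref{mom} and \eqref{excess},
\[
\cL(w)=\sum_j(w_j-w_{j-1})\bar p(z_j)\le\theta\cT+C\delta^2 .
\]
Finally,
\[
\la F[X],w\ra=-\frac12\iint_{z<z'}\big(w(z')-w(z)\big)e^{-(X(z')-X(z))}dz\,dz'\le-\cT+C\sqrt\cT\,\|X-Y\|,
\]
by the inequality $e^{-s}\ge e^{-s'}(1-|s-s'|)$ and the Cauchy-Schwarz inequality. It remains to apply \eqref{close}.
\end{proof}

\subsection{Construction of the functional}
The clusters change with $k$. We need one functional, independent of the cuts, whose time derivative is close to $\la U,(\alpha+\cB_X)w\ra$. Let $\Gamma(x)=\frac\tau4xe^{-|x|}$ be the odd primitive of $B$, and put
\[
Z_I=\frac12\int_I\int_I\Gamma\big(X(z)+X(z')-2\bar X_I\big)dz\,dz',\qquad Q_I=\int_I(\bar c_I-c)X\,dz+\Omega_IZ_I .
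\]
With $R=2L+3$ and the intervals $I(z,s)=\{z':|X(z')-X(z)|<s\}$, define
\begin{equation}\label{V}
V(t)=\la c,X\ra+\int_R^{R+1}\int_0^M\frac{Q_{I(z,s)}}{|I(z,s)|}\,dz\,ds .
\end{equation}
For an isolated aggregate, the first part of $Q_I$ replaces $X$ in $\la c,X\ra$ by its barycentre. The second part vanishes if the aggregate is symmetric, but its derivative reproduces the distribution of the drag inside the aggregate.

\begin{lemma}\label{dV}
The function $V$ is locally Lipschitz, and $|V-\la c,X\ra|\le C$. For almost every $t\in J_k$,
\begin{equation}\label{Vdot}
\big|V'-\la U,(\alpha+\cB_X)w^k\ra\big|\le C\|U\|\big(\sqrt{\cT_k}+\delta_k\big).
\end{equation}
Moreover, for $k\ge3$,
\begin{equation}\label{ww}
\|w^k-w^{k-1}\|\le C\big(\sqrt{\cT_k}+\sqrt{\cT_{k-1}}+\delta_k+\delta_{k-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We differentiate $Q_I$ in time for a fixed interval $I$. Let $d_I=\sup_f\int_If(X-\bar X_I)dz$. The functions $y\mapsto B(x+y)-B(x-y)$ and $y\mapsto\Gamma(x+y)-\Gamma(x-y)$ are odd and Lipschitz, uniformly in $x$. Also $\int_I\int_I\Gamma(X(z)-X(z'))=0$. Hence
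\[
|Z_I|\le C|I|d_I,\qquad|B_I^*-B_I|\le Cd_I,\quad\text{where }B_I^*(z)=\int_IB\big(X(z)+X(z')-2\bar X_I\big)dz' .
\]
We have $\pa_tZ_I=\int_IB_I^*(U-\pa_t\bar X_I)dz$ and $|\pa_t\Omega_I|\le C\int_I|U|dz$. Since $\bar c_I-\Omega_I\beta_I=\alpha\Omega_I$, it follows that
\begin{equation}\label{s1}
\Big|\pa_tQ_I-\int_I\Theta_IU\,dz\Big|\le Cd_I\int_I|U|\,dz .
\end{equation}

\noindent\textbf{Step 2.} We account for the motion of the intervals $I(z,s)$. Suppose the oscillation of $X$ on $I$ is at most $2R+3$. Then $|\pa\bar X_I/\pa z_\pm|\le C/|I|$. Since $Q_I$ is unchanged when a constant is added to $X$, its definition gives
\[
|Q_I|\le C|I|^2,\qquad|\pa Q_I/\pa z_\pm|\le C|I| .
\]
So $Q_I/|I|$ is bounded and is Lipschitz in the endpoints of $I$. In particular $|V-\la c,X\ra|\le C$.

Let $\Pi$ be the nearest-point projection of $\R$ onto $[R,R+1]$. For the intervals at times $t$ and $t+h$,
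\[
\int_R^{R+1}|I_{t+h}(z,s)\triangle I_t(z,s)|\,ds=\int_0^M\Big|\big[\Pi(|X(\cdot,z')-X(\cdot,z)|)\big]_t^{t+h}\Big|\,dz' .
\]
Hence $V$ is locally Lipschitz, and the motion of the intervals contributes at most $C\la\nu,|U|\ra$ to $|V'|$, where
\[
\nu(z)=\big|\{z':R\le|X(z')-X(z)|\le R+1\}\big| .
\]
Write $\mathsf M_s(z)$ for the mean of $|U|$ over $I(z,s)$, and $\mathsf Q_s(z)$ for the mean of $\Theta_{I(z,s)}U$ over $I(z,s)$. By \eqref{s1} and dominated convergence, for almost every $t$,
\begin{equation}\label{s2}
\Big|V'-\la c,U\ra-\int_R^{R+1}\!\!\int_0^M\mathsf Q_s\,dz\,ds\Big|\le C\la\nu,|U|\ra+C\int_R^{R+1}\!\!\int_0^Md_{I(z,s)}\mathsf M_s\,dz\,ds .
\end{equation}

The kernel $1_{I(z,s)}(z')/|I(z,s)|$ has integral $1$ in $z'$. Its integral in $z$ is at most $2$. Indeed, $z'$ splits $I(z',s)$ into two parts, and each part is contained in $I(z,s)$ for every $z$ in that part. Therefore
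\begin{equation}\label{schur}
\|\mathsf M_s\|\le\sqrt2\,\|U\| .
\end{equation}

\noindent\textbf{Step 3.} We compare the intervals $I(z,s)$ with the clusters, at any time $t\in J_k$. By \eqref{close}, the set $\Sigma=\{|X-Y|>1\}$ has measure at most $C\delta^2\le C\delta$. Put
\[
r(z)=n_j+d_j+\delta+1_\Sigma(z)\qquad\text{for }z\in I_j .
\]
By \eqref{key}, $\|r\|\le C(\sqrt\cT+\delta)$. We claim that, for $z\in I_j$ and $R\le s\le R+1$,
\begin{equation}\label{s3}
|I(z,s)\triangle I_j|+\nu(z)+d_{I(z,s)}\le Cr(z).
\end{equation}

The left side is bounded, so we may assume $z\notin\Sigma$. Let $z'\notin\Sigma$. If $z'\in I_j$, then $|X(z')-X(z)|\le2L+2<R$ by \eqref{loc}. If $z'\in I_i$ and $|X(z')-X(z)|\le R+1$, then $|i-j|\le C$. Thus the first two terms in \eqref{s3} are at most $C(n_j+|\Sigma|)$.

For the third term let $I=I(z,s)$. Taking $f(x)=\pm x$ shows that $|I||\bar X_I-y_j|\le\sup_f\int_If(X-y_j)dz$. Also $|X-y_j|\le C$ on $I$, and $|Y-y_j|\le C$ on $I_j$. Consequently
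\[
d_I\le2\sup_f\int_If(X-y_j)\,dz\le2d_j+C\|X-Y\|+C|I\triangle I_j| .
\]
This proves \eqref{s3}.

By \eqref{lip} and \eqref{s3}, $|w^k(z)-\Omega_{I(z,R)}|\le Cr(z)$. The function $\Omega_{I(z,R)}$ depends only on $X(t)$. Applying this bound for both $k$ and $k-1$ at the time $t=k$, we obtain \eqref{ww}.

\medskip
\noindent\textbf{Step 4.} Let $z\in I_j$ and $I=I(z,s)$. From \eqref{lip} and the bound $|\Theta_J|\le C|J|$ on any interval $J$,
\[
\Big|\mathsf Q_s(z)-\frac1{m_j}\int_{I_j}\Theta_{I_j}U\,dz'\Big|\le C|I\triangle I_j|\,\mathsf M_s(z)+C\int_{I\triangle I_j}|U|\,dz' .
\]
We integrate in $z$. By \eqref{schur} and \eqref{s3}, the first term on the right gives at most $C\|r\|\|U\|$. The relations ``$z'\in I(z,s)$'' and ``$z,z'$ lie in the same cluster'' are both symmetric. So by Fubini's theorem and \eqref{s3}, the second term gives at most $C\la r,|U|\ra$. Returning to \eqref{s2}, we find
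\[
\Big|V'-\sum_j\int_{I_j}\Omega_{I_j}(\alpha+B_{I_j})U\,dz\Big|\le C\|r\|\|U\| .
\]
Finally, for $z\in I_j$,
\[
(\alpha+\cB_X)w=w_j(\alpha+B_{I_j})+\int_{(0,M)\setminus I_j}B(X(z)-X(z'))w(z')\,dz' .
\]
Here $|w_j-\Omega_{I_j}|\le C\delta$ by \eqref{lip}. Since $B$ is Lipschitz and $|B(x)|\le Ce^{-2|x|/3}$, the last integral is bounded by $C(n_j+|X-Y|(z)+\delta)$. This proves \eqref{Vdot}.
\end{proof}

\subsection{Uniform bound on the first moment}

\begin{proposition}\label{tight}
Under \eqref{agg}, $\sup_{t\ge0}\int|x|\rho\,dx<\infty$. For each $A\ge A_0$, the sequence $V(k)$ has a finite limit as $k\to\infty$.
\end{proposition}

\begin{proof}
Let $\cV_k=\int_k^{k+1}\big(V+\la\tilde U,w^k\ra\big)dt$. By \eqref{Vdot}, $|V'|\le C\|U\|$, and so $|\cV_k-V(k)|\le C\delta_k$. Integration by parts gives
\[
\cV_k-\cV_{k-1}=\int\big(-\chi_k'\la\tilde U,w^k\ra+\chi_kV'\big)dt+\int_{k-1}^k\la\tilde U,w^k-w^{k-1}\ra dt .
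\]
By Lemmas \ref{test} and \ref{dV}, the right side is at most
\[
-(1-\theta)\cT_k+C\delta_k\big(\sqrt{\cT_k}+\sqrt{\cT_{k-1}}+\delta_k+\delta_{k-1}\big).
\]
With $\lambda=(1-\theta)/3$, Young's inequality yields the Lyapunov inequality
\begin{equation}\label{lyap}
(\cV_k+\lambda\cT_k)+\lambda\cT_k\le(\cV_{k-1}+\lambda\cT_{k-1})+C(\delta_k^2+\delta_{k-1}^2).
\end{equation}
Since $\sum\delta_k^2<\infty$, the sequence $\cV_k$ is bounded above. So is $\la e^{Az},X(t)\ra$, for $t\ge0$.

The reflected triple $[\rho,-u,\phi](t,-x)$ is also a weak solution, with Lagrangian map $-X(t,M-z)$ for a.e.\ $z$. Hence $\la e^{A(M-z)},X(t)\ra$ is bounded below. The function $\hat c=e^{Az}-e^{A(M-z)}$ is increasing and odd about $M/2$, so
\[
\int_0^M|\hat c(z)|\,|X(t,z)-X(t,M/2)|\,dz=\la\hat c,X(t)\ra
\]
is bounded. On each side of $M/2$ both factors in the integrand increase with $|z-M/2|$. Therefore $X(t)-X(t,M/2)$ is bounded in $L^1(0,M)$. The two one-sided bounds then show that $X(t,M/2)$ is bounded. Thus $\int|x|\rho\,dx=\|X(t)\|_{L^1}$ is bounded.

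It follows that $\cV_k$ is also bounded below. By \eqref{lyap}, $\cV_k+\lambda\cT_k$ converges and $\sum\cT_k<\infty$. Hence $V(k)$ converges.
\end{proof}

\section{Large-time behaviour of weak solutions}\label{sec5}

\subsection{Global existence}
For power laws, weak solutions are obtained by the fractional step method (cf.\ \cite{DCL}). We include the short argument for completeness.

\begin{proposition}\label{exist}
Let $P(\rho)=\kappa\rho^\gamma/\gamma$ with $\gamma\ge2$. If \eqref{data} holds and $\phi_0'\in L^\infty$, then a global weak solution exists.
\end{proposition}

\begin{proof}
Put $\Upsilon(\rho)=\frac{2\sqrt\kappa}{\gamma-1}\rho^{(\gamma-1)/2}$. For $g\in C^2(\R)$, consider the weak entropy
\[
\mathsf e_g=\rho\int_{-1}^1g\big(u+s\Upsilon(\rho)\big)(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}ds
\]
of the isentropic Euler equations without sources, and let $\mathsf f_g$ be its flux. We use two results of \cite{LPS,LPT}.
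\begin{enumerate}
\item[(a)] For bounded data with nonnegative density, these equations have a bounded weak solution, weakly continuous in time, which satisfies $\pa_t\mathsf e_g+\pa_x\mathsf f_g\le0$ up to the initial time for every convex $g$. The quantity $N(t)=\big\||u|+\Upsilon(\rho)\big\|_{L^\infty}$ does not exceed its initial value.
\item[(b)] Suppose a sequence $[\rho^n,u^n]$ with $\rho^n\ge0$ is bounded, and $\pa_t\mathsf e_g+\pa_x\mathsf f_g$ is precompact in $H^{-1}_{\rm loc}$ along it for every $g$. Then a subsequence of $[\rho^n,\rho^nu^n]$ converges a.e.
\end{enumerate}

Fix a step $h<1/\alpha$. On each interval $(nh,(n+1)h)$, let $[\rho,u]$ be a solution given by (a), and solve the equation for $\phi$ with this $\rho$. At the end of the interval, replace $u$ by $u+h(\phi_x-\alpha u)$. The mass is conserved. Duhamel's formula and $\gamma\ge2$ give
\[
\|\phi_x(t)\|_{L^\infty}\le\|\phi_0'\|_{L^\infty}+C\sup_{s\le t}\|\rho(s)\|_{L^2}\le\|\phi_0'\|_{L^\infty}+C\Big(1+\sup_{s<t}N(s)\Big).
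\]
By the discrete Gronwall inequality, $N$ is bounded on bounded time intervals, uniformly in $h$.

Each replacement changes $\mathsf e_g$ by $O(h)$. So for convex $g$ the distribution $\pa_t\mathsf e_g+\pa_x\mathsf f_g$ is bounded above by a locally bounded family of measures. It is also bounded in $W^{-1,\infty}_{\rm loc}$. Hence it is locally bounded as a measure, and Murat's lemma shows that it is precompact in $H^{-1}_{\rm loc}$. Every $g\in C^2$ is a difference of convex $C^2$ functions, so (b) applies. Along a subsequence, $\rho$ and $\rho u$ converge a.e. By Duhamel's formula, $\phi$ and $\phi_x$ converge locally uniformly for $t>0$. The limit $\phi$ has the required regularity, since $\phi_0\in H^1$ and $\rho\in L^\infty_{\rm loc}([0,\infty);L^2)$.

Between times $s$ and $t$, the approximations of $\rho$ and $\rho u$ change by $O(|t-s|+h)$ in $W^{-1,\infty}$. Thus the piecewise constant interpolants of their values at the times $nh-$ converge weakly to the same limits, and the limit solves the system. Each replacement changes the mechanical energy $\mathsf e=\frac12\rho u^2+G(\rho)$ by $h\rho u(\phi_x-\alpha u)+O(h^2)$. By weak lower semicontinuity of $(\rho u)^2/\rho$, the limit satisfies
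\[
\pa_t\mathsf e+\pa_x\big((\mathsf e+P)u\big)\le\rho u\phi_x-\alpha\rho u^2 .
\]
We integrate in $x$ and use the identities
\[
\frac d{dt}\int\rho\phi\,dx=\int(\rho\phi_t+\rho u\phi_x)\,dx,\qquad\frac12\frac d{dt}\|\phi\|_{H^1}^2+\tau\int\phi_t^2dx=\int\rho\phi_t\,dx .
\]
This gives \eqref{EI}.
\end{proof}

\subsection{The limit profiles and their position}
By \eqref{EL} and \eqref{close}, the functions $q$ are bounded in $H_0^1(0,M)$, uniformly in $k$. By \eqref{sig}, the $\sigma_k$ are therefore uniformly bounded, and the $P(\sigma_k)$ are uniformly H\"older continuous. So the $\sigma_k$ are equicontinuous. Integrating the second identity in \eqref{sig} from $-\infty$ gives
\begin{equation}\label{almost}
\|P(\sigma_k)-T_{\sigma_k}\|_{L^\infty}\le C\delta_k\to0 .
\end{equation}
These facts do not require \eqref{agg}.

\begin{proposition}\label{limit}
Under \eqref{agg}, the sequence $\sigma_k$ is precompact in $L^1(\R)$. There is $x_\infty\in\R$ such that every limit point has the form $\sigma(\cdot-x_\infty)$ with $\sigma\in\cS_M$.
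\end{proposition}

\begin{proof}
By \eqref{close} and Proposition \ref{tight}, $\int|x|\sigma_k\,dx$ is bounded. Precompactness follows from the Arzel\`a-Ascoli theorem.

A limit point $\sigma_*$ is bounded and continuous, has mass $M$, and satisfies $P(\sigma_*)=T_{\sigma_*}$. So $\{\sigma_*>0\}=\{T_{\sigma_*}>0\}$ is an interval. By \eqref{good} it contains no point of $\cG$, and by Lemma \ref{kin} its length is less than $L$. We apply Lemma \ref{css} to this interval with $g=0$. It shows that $\sigma_*=\sigma(\cdot-y)$ for some $\sigma\in\cS_M$ and $y\in\R$.

It remains to show that $y$ does not depend on the limit point. Let $Y_*$ be the inverse distribution function of $\sigma_*$. It is continuous, and its oscillation is less than $L$. Along the subsequence in question, $X(k)\to Y_*$ in measure, and hence locally uniformly on $(0,M)$ by monotonicity. The functions $X(k)-Y_*$ are bounded in $L^1$. Along a further subsequence, they converge as measures on $[0,M]$ to a sum of point masses, of size $\ell_0\in\R$ at $0$ and $\ell_1\in\R$ at $M$.

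For each $z$ and each $s\in[R,R+1]$, the endpoints of $I(z,s)$ tend to $0$ and $M$, while $X(k)$ remains bounded on $I(z,s)$. By dominated convergence, the last term in \eqref{V} tends to $Q_{(0,M)}$ evaluated at $Y_*$. Since $\sigma$ is even and $\Gamma$ is odd, $Z_{(0,M)}$ vanishes at $Y_*$. So this value is $y\int_0^Mc\,dz-\la c,Y_*\ra$. Therefore
\[
\lim_{k\to\infty}V(k)=y\,\frac{e^{AM}-1}A+\ell_0+\ell_1e^{AM}\qquad\text{for all }A\ge A_0 .
\]
By Proposition \ref{tight}, the left side does not depend on the subsequence. The numbers $y,\ell_0,\ell_1$ do not depend on $A$, and the functions $(e^{AM}-1)/A$, $1$ and $e^{AM}$ are linearly independent on $[A_0,\infty)$. Hence $y$ is uniquely determined.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $t_n\to\infty$ and $k_n=\lfloor t_n\rfloor-1$, and write $\rho_n=\rho(t_n)$. Then $\|X(t_n)-Y_{k_n}\|\to0$. So $\rho_n-\sigma_{k_n}$ tends to zero when tested with uniformly continuous functions, and $\Phi_{\rho_n}-\Phi_{\sigma_{k_n}}\to0$ uniformly. The last convergence also holds in $H^1$, because $\|K*f\|_{H^1}^2=\int f\,K*f\,dx$.

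\medskip
(i) The bound on the first moment is part of Proposition \ref{tight}. By Proposition \ref{limit}, along a subsequence, $\sigma_{k_n}\to\sigma_*=\sigma(\cdot-x_\infty)$ in $L^1$ with $\sigma\in\cS_M$. Since the $\sigma_k$ are uniformly bounded, $\cE(\sigma_{k_n})\to\cE(\sigma_*)$. Thus $\limsup E(t_n)\le\cE(\sigma_*)$ by \eqref{Eup}.

We also have $\Phi_{\rho_n}\to\Phi_{\sigma_*}$ in $H^1$. Moreover $\int G'(\sigma_*)(\rho_n-\sigma_*)dx\to0$, because $G'(\sigma_*)$ is continuous and compactly supported. Now \eqref{E} gives
\[
\frac12\int\rho u^2(t_n)\,dx+\frac12\|\psi(t_n)\|_{H^1}^2+\int\big(G(\rho_n)-G(\sigma_*)-G'(\sigma_*)(\rho_n-\sigma_*)\big)dx\to0,
\]
where all three terms are nonnegative. Hence the kinetic energy tends to zero, $\phi(t_n)\to\Phi_{\sigma_*}$ in $H^1$, and
\begin{equation}\label{Gconv}
\int G(\rho_n)\,dx\to\int G(\sigma_*)\,dx .
\end{equation}
As $G$ is strictly convex, $\rho_n\to\sigma_*$ a.e.\ along a further subsequence. The masses are equal, so this convergence holds in $L^1$. Since the sequence $t_n$ was arbitrary, \eqref{conv} follows.

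For the last assertion of (i), let $\sigma$ be any bump of positive mass. On the interval $\{\sigma>0\}=\{T_\sigma>0\}$, the function $\Phi=\Phi_\sigma$ solves
\[
\Phi''=\Phi-P^{-1}\big(\tfrac12(\Phi^2-\Phi'^2)\big),\qquad\Phi'(0)=0 .
\]
The right side is $C^1$ as long as $\Phi^2>\Phi'^2$. So $\sigma$ is determined by the number $\Phi_\sigma(0)$. The sets $\Xi_M=\{\Phi_\sigma(0):\sigma\in\cS_M\}$, $M>0$, are therefore pairwise disjoint, and at most countably many of them contain a nondegenerate interval.

The limit points of the continuous function $\phi(t,x_\infty)$, as $t\to\infty$, form an interval. By the preceding argument this interval lies in $\Xi_M$. For all but countably many $M$ it is a single point, and this point determines the limit $\sigma$.

\medskip
(ii) In our normalization, $P(\varrho)\ge\varrho^2/2$ for $\varrho\le M/2$. We claim that $\|\sigma_k\|_{L^\infty}\to0$. Otherwise, suitable translates of a subsequence converge locally uniformly to a bounded function $\sigma\not\equiv0$ of mass at most $M$. By \eqref{almost},
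\[
P(\sigma)=T_\sigma\le\frac{M^2}8\le P(M/2).
\]
Hence $\sigma\le M/2$, and so $\sigma^2\le2P(\sigma)=\Phi_\sigma^2-\Phi_\sigma'^2$. But $\|\Phi_\sigma\|_{L^2}\le\|\sigma\|_{L^2}$ by Young's inequality. It follows that $\Phi_\sigma'\equiv0$, which is impossible. This proves the claim.

Consequently $\cE(\sigma_k)\to0$ and $\|\Phi_{\sigma_k}\|_{H^1}\to0$. So $\int\rho_n\Phi_{\rho_n}dx=\|\Phi_{\rho_n}\|_{H^1}^2\to0$, and $\limsup E(t_n)\le0$ by \eqref{Eup}. The conclusion now follows from \eqref{E}. \qed

\subsection{Proof of Theorem \ref{power}}
Existence is Proposition \ref{exist}, and part (ii) is contained in Theorem \ref{main}(ii). In case (i), condition \eqref{agg} holds, so $\cS_M$ is not empty and \eqref{conv} is valid.

For uniqueness we use the following special case of \cite[Theorem 1.1]{DYY}. Let $\gamma\ge2$, and let $W$ be even, bounded and smooth away from the origin, with $0<W'\le C$ on $(0,\infty)$. Then $\pa_t\rho=\pa_x^2\rho^\gamma+\pa_x(\rho\,W'*\rho)$ has, up to translation, at most one bounded steady state of mass one.

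If $\sigma\in\cS_M$, then $\sigma/M$ is such a steady state, with $W$ a negative multiple of $K$ that depends only on $P$ and $M$. Hence $\cS_M=\{\sigma_M\}$. Finally, $G$ is a multiple of $\rho^\gamma$, so \eqref{Gconv} and the convergence in $L^1$ imply convergence in $L^\gamma$. \qed

\end{document}
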